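# Differential invariants of the Euclidean and Poincaré groups: rational bases of optimal degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fushchych and Yehorchenko gave a functional basis of the second-order differential invariants of $m$ scalar functions of $n$ variables under the Euclidean and Poincaré groups. It has degree $n+1$, and for $m\ge2$ it does not separate generic orbits. For $m\geq 2$ we give an explicit basis of the same size that generates the whole field of rational invariants and has degree about $2\log_m n$. This degree is always within 2 of the minimum over all polynomial functional bases, and it is exactly the minimum for a set of dimensions of density one. For symmetric matrices alone, we show that the minimal degree is $2\log_m n+\log_m\log_m n+O(1)$. For invariants of order $k\ge3$, we show that it is $\left(\frac{2k}{k-2}+o(1)\right)\frac{\log n}{\log\log n}$.

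## 1. Introduction

### 1.1. Setting

Let $V$ be a real vector space of dimension $n\ge2$ with a nondegenerate symmetric form $\langle\,,\rangle$ of any signature, and let $G=O(V)$. The Euclidean and Poincaré groups have the form $V\rtimes G$.

The differential invariants of order at most $k$ of scalar functions $u^1,\dots,u^m$ are the functions of the $u^r$ and of the $G$-invariants on the space of derivatives
$$W_k=\bigoplus_{j=1}^k(S^jV^*)^{m}.$$
We omit the trivial invariants $u^r$ from all lists. Write $v_r$ for the gradient of $u^r$ and $X_r$ for its Hessian, viewed as a self-adjoint operator. *Degree* means total degree in the derivatives.

Let $W$ be a direct sum of spaces of symmetric tensors. Let $K$ be its field of rational $G$-invariants and $N$ the transcendence degree of $K$. Let $K_L\subset K$ be the subfield generated by the polynomial invariants of degree at most $L$. We study three numbers.

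- $\gamma(W)$ is the least $L$ for which $K$ is algebraic over $K_L$. Equivalently, it is the least degree of a polynomial *functional basis*.
- $\beta(W)$ is the least $L$ with $K=K_L$.
- $\rho(W)$ is the least degree of a *rational basis*, meaning $N$ algebraically independent polynomial invariants that generate $K$.

Clearly $\gamma\le\beta\le\rho$.

### 1.2. Previous results

Fushchych and Yehorchenko [FY, Theorems 2 and 6] proved that
$$\operatorname{tr}(X_1^iX_r^{j-i}),\qquad \langle v_r,X_1^{j-1}v_r\rangle\qquad(0\le i\le j,\ \ 1\le j\le n,\ \ 1\le r\le m)\tag{1}$$
is a functional basis for $W_2$. Their key step [FY, Lemma 3] is that the traces of this form give a functional basis for two symmetric matrices.

For $m\ge2$, the list (1) does not generate $K$. The substitution $v_2\mapsto-v_2$ preserves (1) but changes the sign of $\langle v_1,v_2\rangle$.

Kruglikov and Lychagin [KL] treated all orders for $m=1$, using the frame $v,Xv,\dots,X^{n-1}v$. Their invariants have degree linear in $n$. Rational invariants of orthogonal groups have also been constructed by slice methods [HJ, Br], and we do not claim the abstract rationality of $K$ as new.

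The best degree bounds I know of follow from a theorem of Klep and Špenko [KŠ]. They proved that the words of length $2\lceil\log_m n\rceil$ in $m\ge2$ generic matrices span the matrix algebra, and noted that this also holds for symmetric matrices. Take a basis $w_i$ of such words. The invariants $\operatorname{tr}w_i$, $\operatorname{tr}w_iw_j$, $\operatorname{tr}w_iX_rw_j$ and $\langle v_a,w_iv_b\rangle$ then give
$$\beta\le4\lceil\log_m n\rceil+1,\tag{2}$$
both for $W_2$ and for matrices alone. This generating set is highly redundant. In higher order the same theorem leads to bounds $O(\log n)$.

Lower bounds come from comparing the number of short traces with the dimension of the quotient. For unrestricted matrices this comparison is made in [dMRM]. For the invariant $\beta$ of finite groups, see [BD].

### 1.3. New results

Put $s_j=m+m^2+\dots+m^j$ and $s_0=0$. Define $h$ by $s_{h-1}<n\le s_h$, so that $h\le\lceil\log_m n\rceil$ when $m\geq 2$.

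List the vectors $X_{r_1}\cdots X_{r_j}v_a$ $(j\geq 0)$ by increasing degree, and let $t_1,\dots,t_n$ be the first $n$. Let $\mathcal B$ be the set of invariants
$$\langle t_i,t_j\rangle,\qquad\langle t_i,X_rt_j\rangle,\qquad\langle t_i,v_a\rangle.\tag{3}$$
Each is given by a string $v_aX_{r_1}\cdots X_{r_l}v_b$. Strings that are equal or mutually reversed are listed only once.

Finally, let $\nu(L)$ be the number of nonempty words of length at most $L$ in $m$ letters, up to rotation and reversal.

**Theorem 1 (second order).** *Let $m,n\ge2$.*

*(a) The set $\mathcal B$ is a rational basis for $W_2$, of degree at most $2h+1$. It separates all real orbits on the set where $\det(\langle t_i,t_j\rangle)\neq0$.*

*(b) We have $2h-1\le\gamma(W_2)\le\beta(W_2)\le\rho(W_2)\le2h+1$.*

*(c) Put $d=n-s_{h-1}$. If $md(d+1)/2>\nu(2h)$, then*
$$\gamma(W_2)=\beta(W_2)=\rho(W_2)=2h+1.$$
*The hypothesis holds whenever $d\ge3m^h/\sqrt h$. For each $m$, it therefore holds on a set of $n$ of natural density one.*

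For example, let $m=2$ and $n=100$. The basis (1) has degree 101, and (2) gives 29. Our basis has degree 13. This is optimal, since $38\cdot39>\nu(12)=558$.

The next theorem is the sharp form of [FY, Lemma 3].

**Theorem 2 (symmetric matrices).** *Let $m,n\ge2$, let $W=(S^2V^*)^m$, and put $\Lambda=2\log_m n+\log_m\log_m n$. Then*
$$\Lambda-5\le\gamma(W)\le\beta(W)\le\gamma(W)+1\le\Lambda+14.$$

From the third order on, the minimal degree is less than logarithmic.

**Theorem 3 (higher order).** *Fix $m\ge1$ and $k\ge3$. As $n\to\infty$, both $\gamma(W_k)$ and $\beta(W_k)$ equal*
$$\Big(\frac{2k}{k-2}+o(1)\Big)\frac{\log n}{\log\log n}.$$
*If $(m,k)\ne(1,3)$, the same holds for $\rho(W_k)$.*

In the remaining case $m=1$, $k=2$, the degree $n+1$ of (1) is already optimal. Indeed $N=2n$, while $K_L$ is generated by the $2L-1$ invariants $\operatorname{tr}X^j$ $(1\le j\le L)$ and $\langle v,X^jv\rangle$ $(0\le j\le L-2)$.

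We do not determine the exact value in Theorem 1 for the exceptional $n$, nor the asymptotics of $\rho$ for $(m,k)=(1,3)$.

### 1.4. Conventions

The real group is Zariski dense in $O(n,\mathbb C)$, and all the bases we construct consist of integer combinations of tensor contractions. Algebraic independence and field generation are unaffected by extending scalars. We therefore work over $\mathbb C$ unless real orbits are mentioned. The characters of $G$ have finite order, so $K$ is the fraction field of $\mathbb C[W]^G$.

We use Weyl's first fundamental theorem [We] in the following form. *Every polynomial invariant of degree at most $L$ is a polynomial in complete contractions along connected multigraphs with at most $L$ vertices.* Here a tensor of order $j$ occupies a vertex of valence $j$, and loops are allowed. For vectors and symmetric matrices, the connected contractions are the *brackets* $\langle v_a,w(X)v_b\rangle$ and the *traces* $\operatorname{tr}w(X)$, where $w$ is a word.

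Passing to $SO(V)$ or its Lie algebra adds contractions with the volume form. These have degree at least $n$, since a symmetric tensor can fill at most one slot of that form. Hence every lower bound for $\gamma$ that does not exceed $n$ also holds for the Lie algebra.

## 2. Frames and trees

A *frame* is an $n$-tuple of equivariant polynomial maps $f_i:W\to V$ whose values form a basis at some point. Let $U$ be the dense open set where they form a basis. The *frame coordinates* are the invariants
$$\langle f_i,f_j\rangle\quad(i\le j),\qquad Q(f_{i_1},\dots,f_{i_l})\quad(i_1\le\dots\le i_l),$$
where $Q$ runs over the tensors making up a point of $W$. The following lemma is classical.

**Lemma 4.** *The group $G$ acts freely on $U$. The frame coordinates separate its orbits on $U$, over $\mathbb R$ as well as over $\mathbb C$, and they generate $K$. In particular $N=\dim W-\binom n2$.*

*Proof.* An isometry fixing a point of $U$ fixes a basis, so it is the identity. If two points of $U$ have the same frame coordinates, the linear map between their frames is an isometry carrying one point to the other.

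Any complete contraction can be computed in the basis $f_i$ using the inverse Gram matrix. It is therefore rational in the frame coordinates. Finally, the fibres of the frame coordinates on $U$ are free orbits, which have dimension $\binom n2$. ∎

Now let $W$ consist of $p\ge1$ vectors $v_a$ and $m$ self-adjoint operators $X_r$, in any dimension $n\geq1$. A *monomial* is a formal expression $X_{r_1}\cdots X_{r_j}v_a$. A *tree* is a set $\mathcal T$ of $n$ monomials such that $X_rt\in\mathcal T$ implies $t\in\mathcal T$.

For monomials $t,t'$, let $[t|t']$ be the string formed by the reverse of $t$ followed by $t'$, taken up to reversal. It represents the invariant $\langle t,t'\rangle$. As formal strings,
$$[t|t']=[t'|t],\qquad[t|X_rt']=[t'|X_rt].\tag{4}$$
Let $\mathcal B(\mathcal T)$ be the set of strings $[t|t']$, $[t|X_rt']$ and $[t|v_a]$ with $t,t'\in\mathcal T$.

The next proof adapts to self-adjoint operators the Hankel matrix construction of realization theory [Fl]. Trees of words are used in a similar way in [Re].

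**Proposition 5.** *Every tree $\mathcal T$ is a frame, and $\mathcal B(\mathcal T)$ is a rational basis.*

*Proof.* Take an orthonormal basis $(e_t)_{t\in\mathcal T}$. Set $v_a=e_{v_a}$ if $v_a\in\mathcal T$, and $v_a=0$ otherwise. Let $X_r$ be the adjacency matrix of the graph on $\mathcal T$ whose edges are the pairs $\{t,X_rt\}\subset\mathcal T$. By induction on degree, each $t\in\mathcal T$ evaluates to $e_t$ plus a combination of vectors $e_s$ with $\deg s<\deg t$. So $\mathcal T$ is a frame.

The set of its frame coordinates is $\mathcal B(\mathcal T)$, which generates $K$ by Lemma 4. It remains to prove algebraic independence.

Assign a number $y(b)$ to every string $b\in\mathcal B(\mathcal T)$. The polynomial $\det(y[t|t'])$ is not identically zero, because it is nonzero on the values coming from the point just constructed. Fix any $y$ where it does not vanish. On $\mathbb C^{\mathcal T}$, define a bilinear form, operators and vectors by
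$$(e_t,e_{t'})=y[t|t'],\qquad(e_t,X_re_{t'})=y[t|X_rt'],\qquad(e_t,v_a)=y[t|v_a].$$
The form is nondegenerate. By (4), it is symmetric and the $X_r$ are self-adjoint.

Nondegeneracy gives $v_a=e_{v_a}$ when $v_a\in\mathcal T$, and $X_re_t=e_{X_rt}$ when $X_rt\in\mathcal T$. Hence each $t\in\mathcal T$ evaluates to $e_t$, and each string $b\in\mathcal B(\mathcal T)$ evaluates to $y(b)$.

All nondegenerate complex symmetric forms of dimension $n$ are isometric. So $\mathcal B(\mathcal T)$ takes a Zariski dense set of values on $W$, and its elements are algebraically independent. ∎

Over $\mathbb R$, the same construction identifies $U/G$ with the set of real $y$ for which the matrix $(y[t|t'])$ has the signature of $V$.

## 3. Proof of Theorem 1

We first record the estimate
$$\nu(L)\le12\,m^L/L\qquad(m\ge2).\tag{5}$$
A nontrivial rotation fixes at most $m^{l/2}$ words of length $l$. By Burnside's lemma, the number of such words up to rotation is at most $m^l/l+m^{l/2}\le3m^l/l$. Since $L/l\le L-l+1$ for $1\le l\le L$,
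$$\sum_{l\le L}\frac{m^l}{l}\le\frac{m^L}{L}\sum_{i\ge0}(i+1)2^{-i}=\frac{4m^L}{L}.$$
This proves (5).

**(a)** There are $s_j$ monomials of degree at most $j$. So $t_1,\dots,t_n$ form a tree and have degree at most $h$. Apply Proposition 5 and Lemma 4.

**(b)** Only the lower bound remains, and we may assume $j=h-1\ge1$. The transcendence degree in dimension $x$ is
$$N(x)=mx+m\binom{x+1}2-\binom x2.$$
It satisfies $N(x+1)-N(x)>x$.

Apply Proposition 5 in dimension $s_j$ to the tree of all monomials of degree at most $j$. Then $\mathcal B(\mathcal T)$ consists of all bracket strings of degree at most $2j+1$. So there are exactly $N(s_j)$ such strings. At least $m^{2j+1}/2$ of them have degree exactly $2j+1$.

Counting words up to reversal only, we also have
$$\nu(2j)\le\sum_{l=1}^{2j}\frac{m^l+m^{\lceil l/2\rceil}}2=\frac{s_{2j}}2+s_j<\frac{m^{2j+1}}2+s_j.$$
Hence the number of brackets and traces of degree at most $2j$ is less than
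$$N(s_j)+s_j<N(s_j+1)\le N(n).$$
Thus $\gamma>2j=2h-2$.

**(c)** Fix a point of $U$. Let $E\subset V$ be the span of the monomials of degree at most $h-1$ at this point. It has codimension $d$. Let $\mathcal Z$ be the space of $m$-tuples $(Z_r)$ of self-adjoint operators vanishing on $E$. Such operators correspond to symmetric forms on $V/E$, so
$$\dim\mathcal Z=md(d+1)/2.$$

By induction on degree, replacing each $X_r$ by $X_r+Z_r$ changes no monomial of degree at most $h$. It therefore changes no bracket of degree at most $2h$.

Viewed as a space of tangent vectors, $\mathcal Z$ meets the tangent space of the orbit only in $0$. Indeed, suppose an infinitesimal isometry $A$ induces a tangent vector in $\mathcal Z$. Then $At_i=0$ for all $i$, so $A=0$.

The differentials of the brackets of degree at most $2h$ thus vanish on a space of dimension $\binom n2+\dim\mathcal Z$. Together with the traces of degree at most $2h$, these brackets have Jacobian rank at most
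$$N-\dim\mathcal Z+\nu(2h)$$
at every point of $U$. Under the hypothesis this is less than $N$, so $\gamma\ge2h+1$.

If $d\ge3m^h/\sqrt h$, then (5) gives
$$\dim\mathcal Z>d^2\ge9m^{2h}/h>\nu(2h).$$
The number of exceptional dimensions up to $n$ is therefore at most $\sum_{i\le h}3m^i/\sqrt i=o(m^h)$. This is $o(n)$, because $n\geq m^{h-1}$. ∎

## 4. Proof of Theorem 2

A symmetric matrix with simple spectrum has finite stabilizer. Hence
$$N=m\binom{n+1}2-\binom n2\ge\frac{n(n+3)}2.$$
Put $x=\log_m n$.

### 4.1. The lower bound

We have $2n\le N\le\nu(\gamma)<2m^\gamma$, so $\gamma\ge x$. Then (5) gives
$$m^\gamma\ge N\gamma/12\ge n^2x/24.$$
Hence $\gamma\ge\Lambda-5$. Also $\gamma\ge2$, because $N>m$.

### 4.2. Short independent traces

We let one eigenvalue of $X_1$ tend to infinity in such a way that certain traces tend to brackets in dimension $n-1$.

Put
$$q=\lceil\log_m(2n)\rceil,\qquad \ell=\lceil\log_m(2q)\rceil.$$
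Call a word *admissible* if it does not contain $\ell$ consecutive copies of the letter with index 1. At most $qm^{q-\ell}\le m^q/2$ words of length $q$ are inadmissible. So at least $n$ words of length $q$ are admissible.

**A frame in dimension $n-1$.** Consider symmetric matrices $Y_1,\dots,Y_m$ and vectors $b_2,\dots,b_m$ in dimension $n-1$. Apply $n-1$ shortest admissible words to $b_2$. Subwords of admissible words are admissible, so this gives a tree $\mathcal T$. Its words have length at most $q$.

By Proposition 5, and since $Y_2$ is generically invertible, $(Y_2t)_{t\in\mathcal T}$ is a frame. Each of its frame coordinates has the form
$$\langle b_r,w(Y)b_s\rangle,\qquad w\text{ admissible},\quad |w|\le2q+3,\tag{6}$$
provided $\ell\ge2$. The inserted letters $Y_2$ prevent runs of $Y_1$ from merging. If the formula above gives $\ell=1$, we replace it by $\ell=2$ throughout; this only increases the number of admissible words.

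By Lemma 4, the functions (6) have generic Jacobian rank
$$(m-1)(n-1)+m\binom n2-\binom{n-1}2=N-m.$$

**The degeneration.** Introduce further variables $\lambda,a_2,\dots,a_m$ and a parameter $\tau>0$. Put $D=\operatorname{diag}(\tau^{\ell-1/2},I_{n-1})$ and
$$X_1=\begin{pmatrix}\tau^{-2}\lambda&0\\0&Y_1\end{pmatrix},\qquad X_r=DZ_rD,\qquad Z_r=\begin{pmatrix}a_r&b_r^{\mathsf T}\\b_r&Y_r\end{pmatrix}\quad(r\ge2).$$
For $r_1,\dots,r_c\ge2$ and $j_1,\dots,j_c\geq0$,
$$\operatorname{tr}(X_1^{j_1}X_{r_1}\cdots X_1^{j_c}X_{r_c})=\operatorname{tr}(P_{j_1}Z_{r_1}\cdots P_{j_c}Z_{r_c}),$$
where
$$P_j=DX_1^jD=\operatorname{diag}(\tau^{2\ell-1-2j}\lambda^j,\;Y_1^j).$$
As $\tau\to0$, we have $P_j\to\operatorname{diag}(0,Y_1^j)$ for $j<\ell$, and $\tau P_\ell\to\operatorname{diag}(\lambda^\ell,0)$. For $r,s\ge2$ and admissible $w$, it follows that
$$\tau^2\operatorname{tr}X_1\to\lambda,\qquad\tau\operatorname{tr}(X_1^\ell X_r)\to\lambda^\ell a_r,$$
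$$\tau\operatorname{tr}\big(X_1^\ell X_r\,w(X)\,X_s\big)\to\lambda^\ell\langle b_r,w(Y)b_s\rangle.$$

These are coefficientwise limits of polynomials in $(\lambda,a,b,Y)$. With $w$ as in (6), the limits have generic Jacobian rank $1+(m-1)+(N-m)=N$. A nonzero Jacobian minor at a fixed point stays nonzero for small $\tau$. So $N$ of the displayed traces are algebraically independent, and
$$\gamma\le2q+\ell+5.$$

Finally,
$$q\le x+2\le x(1+2\log_2m)\le m^2x.$$
Hence $\ell\le\log_mq+2\le\log_mx+4$, and this also holds when $\ell$ was replaced by 2. We obtain $\gamma+1\le\Lambda+14$.

### 4.3. One more degree generates the field

The following proposition completes the proof of Theorem 2.

**Proposition 6.** *Let $W=(S^2V^*)^m$ with $m\geq 2$. If $L\ge2$ and $K$ is algebraic over $K_L$, then $K_{L+1}=K$.*

*Proof.* Put $F=K_{L+1}$. Define derivations $\xi$ and $\delta_p$ $(p\ge0)$ of $\mathbb C[W]$ by
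$$\xi X_1=X_1^2,\qquad\delta_pX_2=X_1^pX_2+X_2X_1^p,$$
each one annihilating the other matrices. They commute with $G$, so they act on $K$.

*Step 1: these derivations preserve $F$.* Let $\partial$ be one of $\xi,\delta_0,\delta_1$. It raises degree by at most one, so $\partial K_L\subset F$. Let $f\in F$ have minimal polynomial $P$ over $K_L$. Let $P^\partial$ be obtained by applying $\partial$ to the coefficients of $P$. Then
$$\partial f=-P^\partial(f)/P'(f)\in F.$$
Since $[\xi,\delta_p]=p\,\delta_{p+1}$, every $\delta_p$ preserves $F$. Applying $\xi$ repeatedly to $\operatorname{tr}X_1$ also shows that $F$ contains every $\operatorname{tr}X_1^p$.

*Step 2: diagonalize $X_1$.* Let $\Sigma\subset W$ be the subspace where $X_1=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. Since $G\Sigma$ is dense, restriction embeds $K$ in $\mathbb C(\Sigma)$. Put $F'=F(\lambda_1,\dots,\lambda_n)$, and write $x_{ab}$ for the entries of $X_2$.

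The $\delta_p$ are tangent to $\Sigma$ and annihilate the $\lambda_i$, so they preserve $F'$. They act by
$$\delta_px_{ab}=(\lambda_a^p+\lambda_b^p)\,x_{ab}.$$
Give $x_{ab}$ the weight $e_a+e_b\in\mathbb Z^n$, and give all other variables weight zero. Let $\theta_i$ be the derivation multiplying each monomial by the $i$-th coordinate of its weight. Then $\delta_p=\sum_i\lambda_i^p\theta_i$.

Inverting the Vandermonde matrix shows that every $\theta_i$ preserves $F'$. Hence $F'$ contains all weight components of each polynomial it contains. Apply this to $\operatorname{tr}X_2$, $\operatorname{tr}X_2X_r$ and $\operatorname{tr}X_2^3$, which lie in $F$ because $L\ge2$. We find that $F'$ contains
$$x_{aa},\qquad x_{ab}(X_r)_{ab}\quad(r\ge2),\qquad x_{ab}x_{bc}x_{ca}\quad(a,b,c\text{ distinct}).\tag{7}$$

*Step 3: recover all traces.* That loop products such as (7) determine a generic tuple is familiar; compare [ZCHO]. Explicitly, put $z_1=1$ and $z_a=x_{1a}$ for $a>1$. By (7), the field $F'$ contains all the ratios $z_ax_{ab}/z_b$ and $(X_r)_{ab}/x_{ab}$ for $r\geq2$. So conjugation by $\operatorname{diag}(z_a)$ turns $X_1,\dots,X_m$ into matrices over $F'$. All traces therefore lie in $F'$, and
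$$F'=K(\lambda_1,\dots,\lambda_n).$$

Since $F$ contains the power sums of the $\lambda_i$, we have $[F':F]\le n!$. Conjugation by permutation matrices gives $n!$ distinct automorphisms of $F'$ over $K$, so $[F':K]\ge n!$. As $F\subset K$, we conclude that $F=K$. ∎

## 5. Proof of Theorem 3

In this section, implied constants depend only on $m$ and $k$.

### 5.1. The lower bound

A connected contraction with $l$ vertices is determined by three choices:

1. a rooted plane spanning tree, in at most $4^l$ ways;
2. a tensor at each vertex, in at most $(mk)^l$ ways;
3. a pairing of the remaining half-edges, of which there are at most $(k-2)l+2\le kl$.

There are thus at most $(4mk)^l(kl)^{(k-2)l/2+1}$ such contractions. On the other hand,
$$N\ge\dim W_k-\binom n2\ge\dim S^kV^*\ge n^k/k!.$$
Therefore
$$\tfrac{k-2}2\,\gamma\log\gamma+O(\gamma)\ge k\log n.$$
This gives $\gamma\ge\left(\frac{2k}{k-2}-o(1)\right)\frac{\log n}{\log\log n}$.

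### 5.2. A frame of small degree

Let $g$, $H$ and $T$ be the gradient, the Hessian and the $k$-th derivative tensor of $u^1$.

**Proposition 7.** *There is a frame $\varphi_1,\dots,\varphi_n$ consisting of contractions of $g,H,T$, of degree at most*
$$\Big(\frac2{k-2}+o(1)\Big)\frac{\log n}{\log\log n}.$$

For a symmetric trilinear form $S$, let $S_g$ be the self-adjoint operator associated with $S(g,\cdot,\cdot)$. We use the following observation twice.

**Lemma 8.** *Let $g,w$ be linearly independent vectors, and let $A,B$ be self-adjoint operators with $Aw=Bg$. Then there is a symmetric trilinear form $S$ with $S_g=A$ and $S_w=B$.*

*Proof.* Regard $A,B$ as bilinear forms, and take a basis beginning with $g,w$. Prescribe $S_{1ab}=A_{ab}$ and $S_{2ab}=B_{ab}$. Only the components $S_{12b}$ are prescribed twice, and the two values $A_{2b}$ and $B_{1b}$ agree. ∎

*Proof of Proposition 7.* Let $J_d$ be the space of triples $(g,H,T)$ in dimension $d$. A connected graph with one free leg defines a vector covariant on every $J_d$. A connected graph with two ordered free legs defines a matrix covariant.

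These covariants respect orthogonal direct sums. At $z_1\oplus\dots\oplus z_s$, connectedness forces all indices of a nonzero term into one block. So the value is the direct sum of the values at the $z_i$.

*Step 1: short words span a small block.* Define matrix covariants
$$B=T(g,\dots,g,\cdot,\cdot),\qquad C=T(g,\dots,g,Hg,\cdot,\cdot).$$
They are connected and have degree at most $k$. We claim that for $d\ge2$ and generic $z\in J_d$, the words of length at most $2\log_2d+1$ in $H,B,C$ span $\operatorname{End}(\mathbb C^d)$. The condition is open, so one example suffices.

Choose a generic vector $w$ and generic symmetric matrices $B_0,C_0$. By Proposition 5, the vectors $\omega(B_0,C_0)w$ with $|\omega|\le\log_2d$ span $\mathbb C^d$. Put $g=C_0^{-1}B_0w$. By genericity, $g$ and $w$ are independent and $\langle w,g\rangle\ne0$. Put
$$H=ww^{\mathsf T}/\langle w,g\rangle,$$
so that $Hg=w$.

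Lemma 8 gives $S$ with $S_g=B_0$ and $S_w=C_0$. Contraction with a nonzero vector is surjective on symmetric forms. So we can choose $T$ whose $(k-3)$-fold contraction with $g$ is $S$. Then $B=B_0$ and $C=C_0$. The products
$$\omega(B,C)\,H\,\omega'(B,C)^{\mathsf T}=\frac{(\omega w)(\omega'w)^{\mathsf T}}{\langle w,g\rangle}$$
span all matrices. This proves the claim.

*Step 2: many independent vector covariants.* Let $L$ be even. Take a path with vertices $1,\dots,L$, each labelled $T$. Attach a free leg at vertex $1$ and a vertex labelled $g$ at vertex $L$. Pair the remaining $(k-2)L$ half-edges arbitrarily. Let $\mathcal F_L$ be the set of isomorphism classes of the resulting graphs.

A numbered multigraph arises from at most $((k-2)!)^L$ pairings. An isomorphism class contains at most $k^L$ of these numbered multigraphs, since the numbering is a walk starting at the free leg. Hence
$$|\mathcal F_L|\ge\frac{((k-2)L-1)!!}{(k\,(k-2)!)^L}=\exp\Big(\tfrac{k-2}2L\log L-O(L)\Big).\tag{8}$$

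For $d\ge kL$, the covariants $\varphi_\Gamma$ with $\Gamma\in\mathcal F_L$ are linearly independent over $\mathbb C$ as polynomial maps on $J_d$. To see this, give the free leg the index 1, and give the edges of $\Gamma$ distinct indices different from 1. The resulting monomial occurs with positive coefficient in the first component of $\varphi_\Gamma$. In it, the index 1 occurs once and every other index used occurs twice. So the monomial determines $\Gamma$, and it occurs in the first component of no other $\varphi_{\Gamma'}$.

*Step 3: assemble the blocks.* By (8), we can choose an even
$$L=\Big(\frac2{k-2}+o(1)\Big)\frac{\log n}{\log\log n}$$
with $|\mathcal F_L|\ge n$. For large $n$, write $n=d_1+\dots+d_s$ with $kL\le d_i<2kL$.

We choose points $z_i\in J_{d_i}$ inductively. Vanishing at $z_1,\dots,z_{i-1}$ imposes fewer than $n$ linear conditions on a combination of the $\varphi_\Gamma$. So some nontrivial combination $\psi_i$ vanishes at all these points. By Step 2, $\psi_i$ is not identically zero on $J_{d_i}$. Choose $z_i$ so that $\psi_i(z_i)\ne0$ and the conclusion of Step 1 holds at $z_i$.

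At $z=z_1\oplus\dots\oplus z_s$, consider the vectors
$$\omega(H,B,C)\,\varphi_\Gamma,\qquad\Gamma\in\mathcal F_L,\quad|\omega|\le2\log_2(2kL)+1.\tag{9}$$
Their span contains all the vectors $\omega(H,B,C)\psi_i$. These vanish in the blocks before the $i$-th. By Step 1, their $i$-th components span the $i$-th block. By triangularity, the vectors (9) span $V$.

The covariants (9) have degree at most $L+O(\log L)$. Choose $n$ of them that form a basis at $z$. ∎

If a frame has degree at most $e\geq1$, its frame coordinates on $W_k$ have degree at most $ke+1$. Proposition 7 and Lemma 4 therefore give the upper bound for $\beta(W_k)$. Together with §5.1, this proves the assertions on $\gamma$ and $\beta$.

### 5.3. Removing all relations

Assume $(m,k)\ne(1,3)$. There are $N+n^2$ frame coordinates. We modify the frame so that the relations among them become linear in $n^2$ of the coordinates.

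Let $S$ be the third derivative tensor of $u^1$ if $k\ge4$, and that of $u^2$ if $k=3$. In both cases $S$ is a summand of $W_k$ different from $g,H,T$. Put
$$M=S_g+H\,S_{Hg}.$$

**Lemma 9.** *For generic $(g,H)$, the linear map $S\mapsto M$ is onto $\operatorname{End}(V)$.*

*Proof.* In an orthonormal basis, we may assume that $H$ is diagonal with distinct eigenvalues, that $H^2+I$ is invertible, and that no component of $g$ is zero. In particular, $g$ and $Hg$ are independent.

Given $M$, choose a symmetric matrix $B$ with $HB-BH=M-M^{\mathsf T}$. This equation leaves the diagonal of $B$ free. The matrix $A=M-HB$ is then symmetric.

Adding a diagonal matrix $D$ to $B$ changes $AHg-Bg$ by $-(H^2+I)Dg$, which can be any vector. So we can arrange $AHg=Bg$. Lemma 8 gives $S$ with $S_g=A$ and $S_{Hg}=B$. ∎

By Lemma 9, $M$ is generically invertible. So $f_i=M\varphi_i$ is a frame, and its degree exceeds that of $(\varphi_i)$ by at most 4.

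Consider an arbitrary array $\zeta$ of values for the frame coordinates of $(f_i)$, with nonsingular Gram matrix. It defines a nondegenerate form and a collection of tensors on $\mathbb C^n$. We can therefore evaluate covariants at $\zeta$, and their components are rational functions of $\zeta$.

The array $\zeta$ comes from a point of $U$ exactly when $f_i(\zeta)=e_i$ for all $i$, where $(e_i)$ is the standard basis. Necessity follows from equivariance. Sufficiency follows by transporting the tensors to $V$ with an isometry. Writing $\Phi$ for the matrix with columns $\varphi_i$, the condition is
$$M(\zeta)\,\Phi(\zeta)=I.\tag{10}$$

Write $\zeta=(\eta,\sigma)$, where $\sigma$ lists the components of $S$. The matrix $\Phi$ depends only on $\eta$ and is generically invertible. The matrix $M$ is linear in $\sigma$. By Lemma 9, for generic $\eta$, equation (10) is a system of $n^2$ linear equations in $\sigma$ of rank $n^2$.

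Choose a maximal minor $\mu(\eta)$ of this system that is not identically zero. Split $\sigma=(\sigma',\sigma'')$, where $\sigma'$ consists of the $n^2$ corresponding unknowns. For every $(\eta,\sigma'')$ with nonsingular Gram matrix and $\mu(\eta)\ne0$, there is exactly one $\sigma'$ satisfying (10).

It follows that the invariants $(\eta,\sigma'')$ take a dense set of values on $U$. They are therefore algebraically independent, and $\mu(\eta)$ is a nonzero element of $K$. Cramer's rule expresses $\sigma'$ rationally in terms of them. By Lemma 4, they generate $K$.

Thus $(\eta,\sigma'')$ is a rational basis of degree at most $\left(\frac{2k}{k-2}+o(1)\right)\frac{\log n}{\log\log n}$. Since $\rho\ge\gamma$, this completes the proof of Theorem 3. ∎
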